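\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\title{A short proof of the viscosity threshold for the Navier--Stokes equations with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider an incompressible fluid at rest in a two-dimensional infinite slab, under Navier boundary conditions whose coefficients may have either sign. Ding, Li and Xin showed that an explicit critical viscosity separates stability from instability, both linear and nonlinear. We give a short self-contained proof. The threshold comes from a $2\times2$ matrix and a one-dimensional inequality applied on each vertical segment. The nonlinear estimates come from one identity for the $L^2$ distance between a solution and a comparison field. Neither normal mode analysis nor a bootstrap argument is needed. Above the threshold, the proof gives exponential decay in $H^2$ for data of any size.
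\end{abstract}

{\bf Keywords:} Navier--Stokes equations, Navier boundary conditions, critical viscosity, nonlinear instability, relative energy.

{\em AMS Subject Classification:} 35Q30, 76D03, 76E30.

\section{Formulation of the problem}

Let $\Omega=\R\times(0,1)$ and $\mu>0$. A perturbation $u=(u^1,u^2)$, $q$ of the state of rest with constant pressure satisfies
\begin{equation}\label{NS}
u_t+u\cdot\nabla u+\nabla q-\mu\Delta u=0,\qquad \dv u=0\qquad\text{in }\Omega .
\end{equation}
We impose Navier's conditions with constant coefficients $k_0,k_1\in\R$. On flat walls they read
\begin{equation}\label{BC}
u^2|_{y=0,1}=0,\qquad (\mu\p_yu^1-k_1u^1)|_{y=1}=0,\qquad (\mu\p_yu^1+k_0u^1)|_{y=0}=0 .
\end{equation}
The linearized problem consists of \eqref{BC} and
\begin{equation}\label{lin}
u_t+\nabla q-\mu\Delta u=0,\qquad\dv u=0 .
\end{equation}
A wall with $k_i<0$ removes kinetic energy. A wall with $k_i>0$ supplies energy and competes with the viscosity.

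Ding, Li and Xin \cite{DLX} determined the outcome of this competition. They solve a fourth order variational problem for each horizontal frequency, study its dependence on the frequency, and superpose the growing modes. They then reach nonlinear instability by $H^2$ energy estimates and a bootstrap in the tradition of Guo and Strauss \cite{GS}. Their formula for the critical viscosity was corrected in the case $k_0=k_1$ by Nguyen \cite{N1}, and we refer to the revised arXiv version of \cite{DLX}. Li and Ding \cite{LD} later supplied a detailed proof of global well-posedness.

The closest subsequent work is that of Nguyen \cite{N2}, who treats instability in a horizontally periodic slab, following Desjardins and Grenier \cite{DG}. He constructs normal modes by an operator method. His nonlinear argument uses \cite[Propositions 4.1 and 4.2]{DLX} and a bootstrap with two stopping times. See also \cite{LPZ} for bounded three-dimensional domains, and \cite{FPS} for a general bootstrap from linear to nonlinear instability.

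We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and set
\[
V=\{u\in H^1(\Omega):\dv u=0,\ u^2|_{\p\Omega}=0\},\qquad
\D=\{u\in V\cap H^2(\Omega): \eqref{BC}\text{ holds}\}.
\]
The closure of $V$ in $L^2$ is denoted by $H$. A \emph{strong solution} has $u\in C([0,T];\D)\cap C^1([0,T];L^2)$ and $\nabla q\in C([0,T];L^2)$, where $\D$ carries the $H^2$ norm. Constants $C$ depend only on $\mu,k_0,k_1$, and $C_k$ may also depend on $k$.

For $\psi\in H^2(0,1)\cap H^1_0(0,1)$ let $Z(\psi)=k_0\psi'(0)^2+k_1\psi'(1)^2$. As in \cite{DLX}, define
\begin{equation}\label{muc}
\mu_c=\sup_{\psi\ne0}\frac{Z(\psi)}{\int_0^1(\psi'')^2},\qquad
\Lambda=\sup_{\psi\ne0}\frac{Z(\psi)-\mu\int_0^1(\psi'')^2}{\int_0^1(\psi')^2}.
\end{equation}
Thus $\Lambda>0$ exactly when $\mu<\mu_c$. We shall see that $\Lambda$ is finite and that
\begin{equation}\label{value}
\mu_c=\begin{cases}0,&\max(k_0,k_1)\le0,\\[1mm]
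\dfrac{k_0+k_1+\sqrt{k_0^2+k_1^2-k_0k_1}}{6},&\max(k_0,k_1)>0.\end{cases}
\end{equation}
We prove the main results of \cite{DLX} in the following form.

\begin{thm}[Linear instability]\label{T1}
For each $k\in\mathbb N$, problem \eqref{BC}--\eqref{lin} has exponentially growing solutions in $H^k$ if and only if $\mu<\mu_c$. More precisely:

(i) If $\mu<\mu_c$ and $0<\lambda<\Lambda$, there is a solution $(v,q)$ with $v\ne0$ that belongs to every $H^k$ and satisfies
\begin{equation}\label{growk}
C_k^{-1}e^{\lambda t}\|v(0)\|_{H^k}\le\|v(t)\|_{H^k}\le C_ke^{\Lambda t}\|v(0)\|_{H^k},\qquad t\ge0 .
\end{equation}

(ii) If $\mu\ge\mu_c$, every solution with datum in $H$ is bounded in every $H^k$ for $t\ge1$. For data in $\D$ one has $\|v(t)\|_{H^2}\le Ce^{-\pi^2(\mu-\mu_c)t}\|v(0)\|_{H^2}$ for $t\ge0$.
\end{thm}

\begin{thm}[Nonlinear instability]\label{T2}
For every $\mu>0$ and $u_0\in\D$, problem \eqref{NS}--\eqref{BC} has a unique global strong solution with $u(0)=u_0$. The state of rest is unstable in $L^2$ if and only if $\mu<\mu_c$. More precisely:

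(i) If $\mu<\mu_c$, there are constants $0<\e<\e_0$ with the following property. For each $\delta\in(0,\e_0)$ there are $u_0\in\D$ with $\|u_0\|_{H^2}=1$ and $\lambda_*\in[\frac34\Lambda,\Lambda]$ such that the solution $u^\delta$ with datum $\delta u_0$ satisfies
\begin{equation}\label{escape}
\|u^\delta(T^\delta)\|\ge\e,\qquad T^\delta=\frac1{\lambda_*}\ln\frac{\e_0}{\delta}.
\end{equation}
One may require in addition either of the following:
\begin{itemize}
\item[(a)] $u_0$ is independent of $\delta$, and $\lambda_*\to\Lambda$ as $\delta\to0$;
\item[(b)] $\lambda_*=\Lambda\ln(2\e_0/\delta)\big/\ln\big(5\e_0/(2\delta)\big)$.
\end{itemize}

(ii) If $\mu\ge\mu_c$, every strong solution satisfies $\|u(t)\|\le\|u_0\|$.
\end{thm}

\begin{thm}[Nonlinear asymptotic stability]\label{T3}
Let $\mu>\mu_c$ and $\beta=\pi^2(\mu-\mu_c)/2$. For every $u_0\in\D$,
\[
\|u(t)\|_{H^2}\le Ce^{C\|u_0\|^2}e^{-\beta t}\|u_0\|_{H^2},\qquad t\ge0 .
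\]
\end{thm}

Theorem \ref{T3} contains both parts of \cite[Theorem 1.3]{DLX}, where exponential decay in $H^2$ is stated for small data. The two alternatives in Theorem \ref{T2} need a comment. The statement of \cite[Theorem 1.2(i)]{DLX} has a fixed $u_0$, the rate in (b), and one symbol for $\e$ and $\e_0$. The proof there uses two constants and chooses $u_0$ after $\lambda_*$, so it corresponds to (b). Remark \ref{both} shows that a fixed $u_0$ is incompatible with the rate in (b). We therefore prove each version.

Three observations shorten the proof. First, the stream function of a field in $V$ is admissible in \eqref{muc} on almost every vertical segment. Integrating in $x$ gives the sharp energy inequalities without a Fourier transform. Second, the linearized operator is self-adjoint, so the spectral theorem provides growing solutions, and all their Sobolev norms are controlled by the $L^2$ norm. Third, when we compare a nonlinear solution with such a solution $v$, the derivative in the convection term can be placed on $v$. The error then obeys a \emph{linear} differential inequality, which requires no estimate on derivatives of the nonlinear solution and no stopping time.

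The individual devices are classical. The comparison identity is that of weak--strong uniqueness \cite{Se}, and Grenier \cite{Gr} used comparison with a smooth approximate solution to prove instability. Local existence follows Fujita and Kato \cite{FK}. Bounding $u_t$ first and $D^2u$ afterwards is Ladyzhenskaya's method \cite{La}, also used in \cite{DLX}. The vanishing of the flux is used in \cite{LD} for a Poincar\'e inequality. The reduction of Stokes regularity to Dirichlet problems is in the spirit of \cite{CMR,LD}. We use no result of \cite{DLX,LD,N1,N2}. Besides textbook functional analysis, we need only the regularity \eqref{dir} of the Dirichlet Laplacian and the inequalities
\begin{equation}\label{sob}
\|f\|_{L^\infty}\le C\|f\|_{H^2},\qquad \|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}.
\end{equation}

Section 2 computes $\mu_c$ and derives the energy inequalities. Sections 3 and 4 treat linear and nonlinear instability, and Section 5 treats stability. The Stokes estimates are proved in the Appendix.

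\section{The critical viscosity}

\begin{prop}\label{P21}
Formula \eqref{value} holds.
\end{prop}

\begin{proof}
The map $\psi\mapsto g=\psi''$ is a bijection from $H^2(0,1)\cap H^1_0(0,1)$ onto $L^2(0,1)$. With $e_0=1-y$, $e_1=y$ and the inner product $\langle\cdot,\cdot\rangle$ of $L^2(0,1)$, we have $\psi'(0)=-\langle g,e_0\rangle$ and $\psi'(1)=\langle g,e_1\rangle$. Hence
\[
Z(\psi)=\langle Kg,g\rangle,\qquad Kg=k_0\langle g,e_0\rangle e_0+k_1\langle g,e_1\rangle e_1 ,
\]
and $\mu_c$ is the largest eigenvalue of the symmetric finite-rank operator $K$. This operator vanishes on $\{e_0,e_1\}^\perp$. On the span of $e_0,e_1$ it has the matrix
\[
\frac16\begin{pmatrix}2k_0&k_0\\k_1&2k_1\end{pmatrix},\qquad\text{with eigenvalues}\quad
\frac{k_0+k_1\pm\sqrt{k_0^2+k_1^2-k_0k_1}}6 .
\]
Since $\langle g,e_0\rangle$ and $\langle g,e_1\rangle$ can be prescribed freely, $K$ has a positive eigenvalue exactly when $\max(k_0,k_1)>0$.
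\end{proof}

The energy of the problem is governed by the symmetric form
\[
a(u,v)=\mu(\nabla u,\nabla v)-\sum_{i=0}^1k_i\int_\R u^1(x,i)v^1(x,i)\,dx,\qquad u,v\in V .
\]
Let $\kappa(y)=(k_0+k_1)y-k_0$, as in \cite{DLX}. For $f\in H^1(0,1)$,
\[
k_0f(0)^2+k_1f(1)^2=\int_0^1(\kappa f^2)'\le\frac\mu2\int_0^1(f')^2+C\int_0^1f^2 .
\]
Taking $f=\psi'$ gives $\Lambda<\infty$. Taking $f=u^1(x,\cdot)$ gives
\begin{equation}\label{gard}
a(u,u)\ge\frac\mu2\|\nabla u\|^2-C\|u\|^2 .
\end{equation}

For $u\in V$, the flux $\int_0^1u^1(x,y)\,dy$ belongs to $L^2(\R)$ and has derivative $-\int_0^1\p_yu^2\,dy=0$. It therefore vanishes. Thus $\Psi=\int_0^yu^1(x,s)\,ds$ vanishes on both walls, and $u=\nabla^\perp\Psi:=(\p_y\Psi,-\p_x\Psi)$. It follows that
\begin{equation}\label{stream}
V=\nabla^\perp\big(H^2(\Omega)\cap H_0^1(\Omega)\big),\qquad H=\nabla^\perp H^1_0(\Omega).
\end{equation}
Moreover $\pi\|u\|\le\|\p_yu\|$ on $V$, since $u^1$ has mean zero in $y$ and $u^2$ vanishes on the walls.

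\begin{prop}\label{P22}
(i) If $\mu\ge\mu_c$, then $a(u,u)\ge(\mu-\mu_c)\|\nabla u\|^2\ge\pi^2(\mu-\mu_c)\|u\|^2$ on $V$.

(ii) If $\mu<\mu_c$, then $a(u,u)\ge\mu\|\p_xu\|^2-\Lambda\|u\|^2$ on $V$, and $\inf_{u\ne0} a(u,u)/\|u\|^2=-\Lambda$.
\end{prop}

\begin{proof}
Write $u=\nabla^\perp\Psi$. For almost every $x$, the function $\Psi(x,\cdot)$ is admissible in \eqref{muc} and has derivative $u^1(x,\cdot)$. Integration in $x$ yields
\[
\sum_{i=0}^1k_i\int_\R|u^1(x,i)|^2dx\le\min\big\{\mu_c\|\p_yu^1\|^2,\ \mu\|\p_yu^1\|^2+\Lambda\|u^1\|^2\big\}.
\]
This gives the inequalities, because $\mu_c\ge0$, and $\Lambda>0$ in case (ii).

For the infimum, fix a nonzero $\chi\in C_c^\infty(\R)$ and a nonzero admissible $\psi$. Put $u_\ell=\nabla^\perp\big(\chi(x/\ell)\psi(y)\big)$. Each $x$-derivative produces a factor $1/\ell$, so
\[
\lim_{\ell\to\infty}\frac{a(u_\ell,u_\ell)}{\|u_\ell\|^2}=\frac{\mu\int_0^1(\psi'')^2-Z(\psi)}{\int_0^1(\psi')^2}.
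\]
The infimum of the right side over $\psi$ is $-\Lambda$.
\end{proof}

\section{The linear instability}

\subsection{The Stokes operator}

By \eqref{gard} and Proposition \ref{P22}(i), we can fix $\gamma\ge0$ such that $a(u,u)+\gamma\|u\|^2$ is equivalent to $\|u\|_{H^1}^2$ on $V$. We take $\gamma=0$ when $\mu>\mu_c$.

In particular, $a$ is a closed, densely defined form on $H$ that is bounded below. By the representation theorems for such forms \cite[Chapter VI, \S2]{Ka}, it defines a self-adjoint operator $A$ on $H$:
\[
u\in D(A)\ \text{and}\ Au=f\quad\Longleftrightarrow\quad u\in V\ \text{and}\ a(u,v)=(f,v)\ \text{for all }v\in V .
\]
The bottom of its spectrum is $\inf a(u,u)/\|u\|^2$. The operator $L=A+\gamma$ is positive and invertible, and $D(L^{1/2})=V$. Writing $|u|_k=\|L^{k/2}u\|$, we have $|u|_1^2=a(u,u)+\gamma\|u\|^2$.

Let $P$ be the orthogonal projection of $L^2$ onto $H$. Theorem \ref{TA} shows that its kernel consists of the gradients in $L^2$, and that
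\begin{equation}\label{stokes}
D(A)=\D,\qquad A=-\mu P\Delta,\qquad \|u\|_{H^k}\le C_k|u|_k\quad(k\in\mathbb N).
\end{equation}
Thus $|\cdot|_2$ is equivalent to the $H^2$ norm on $\D$. The solution of \eqref{BC}--\eqref{lin} with datum $v_0\in H$ is $v(t)=e^{-tA}v_0$, with $\nabla q=\mu\Delta v-v_t$.

\subsection{Proof of Theorem \ref{T1}(i)}

Let $\mu<\mu_c$. By Proposition \ref{P22}(ii), $\Lambda$ is the largest point in the spectrum of $-A$. For $0<\lambda<\Lambda$, the spectral subspace $X_\lambda$ of $-A$ associated with $[\lambda,\Lambda]$ is therefore nonzero. On this subspace $0<L\le\gamma$, so \eqref{stokes} gives
\begin{equation}\label{bern}
\|v\|\le\|v\|_{H^k}\le C_k\|v\|,\qquad v\in X_\lambda,
\end{equation}
with $C_k$ independent of $\lambda$. If $v_0\in X_\lambda$, then $v(t)=e^{-tA}v_0$ stays in $X_\lambda$, and the spectral theorem gives
\begin{equation}\label{grow}
e^{\lambda(t-s)}\|v(s)\|\le\|v(t)\|\le e^{\Lambda(t-s)}\|v(s)\|,\qquad0\le s\le t .
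\end{equation}
These two estimates imply \eqref{growk} for every nonzero $v_0\in X_\lambda$. As in \cite{DLX}, the solution is a superposition of modes with rates in $[\lambda,\Lambda]$.

The gradient $\nabla q$ lies in every $H^k$. To have the pressure itself in every $H^k$, replace $(v,q)$ by $(\p_xv,\p_xq)$. Indeed, horizontal translations commute with $A$ and so preserve the closed subspace $X_\lambda$. Hence $\p_xv_0\in X_\lambda$, and $\p_xv_0\ne0$ because $0\ne v_0\in L^2$. \qed

\section{The nonlinear instability}

\subsection{Global existence and nonlinear energy estimates}

In this subsection $\mu>0$ is arbitrary. Set $\beta=\frac{\pi^2}2\max(\mu-\mu_c,0)$, so that $|u|_1^2\ge2\beta\|u\|^2$ by Proposition \ref{P22}(i). With $B(u,v)=P(u\cdot\nabla v)$, problem \eqref{NS}--\eqref{BC} is equivalent to
\begin{equation}\label{abs}
u_t+Au+B(u,u)=0,\qquad\nabla q=(I-P)(\mu\Delta u-u\cdot\nabla u).
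\end{equation}

\begin{prop}\label{P41}
Let $u$ be a strong solution, let $v\in C([0,T];\D)\cap C^1([0,T];H)$, and put $w=u-v$. Then
\begin{equation}\label{rel}
\frac12\frac d{dt}\|w\|^2+a(w,w)=-(v_t+Av+u\cdot\nabla v,\,w).
\end{equation}
\end{prop}

\begin{proof}
We have $w_t+Aw=-(v_t+Av)-B(u,v)-B(u,w)$. Take the inner product with $w$. The term $(u\cdot\nabla w,w)$ vanishes because $u$ is divergence free and tangent to the walls.
\end{proof}

We apply \eqref{rel} three times: with $v=0$, with $v$ another nonlinear solution, and with $v$ a growing linear solution.

\begin{prop}\label{P42}
Every $u_0\in\D$ generates a unique global strong solution. It satisfies
\begin{align}
&\|u(t)\|^2+2\int_0^t|u|_1^2\,ds\le e^{2\gamma t}\|u_0\|^2,\label{E0}\\
&\|u_t(t)\|\le C(1+\|u_0\|)\,|u_0|_2\exp\big((\gamma-\beta)t+Ce^{2\gamma t}\|u_0\|^2\big),\label{E1}\\
&|u|_2\le C(1+\|u\|^2)(\gamma\|u\|+\|u_t\|).\label{E2}
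\end{align}
\end{prop}

\begin{proof}
{\it Step 1. Local existence.} By Theorem \ref{TA}, $P$ maps $H^1$ boundedly into $V$. Hence \eqref{sob} gives $|B(u,v)|_1\le C|u|_2|v|_2$. The spectral theorem gives $|e^{-tA}f|_2\le e^{\gamma t}t^{-1/2}|f|_1$. The bilinear term in
\begin{equation}\label{duh}
u(t)=e^{-tA}u_0-\int_0^te^{-(t-s)A}B(u,u)(s)\,ds
\end{equation}
therefore has norm at most $C\tau^{1/2}$ on $C([0,\tau];\D)$ for $\tau\le1$. The contraction principle yields a solution, with $\tau$ depending only on an upper bound for $|u_0|_2$. By \eqref{duh}, its right derivative in $H$ is $-Au-B(u,u)$, which is continuous. So $u$ is a strong solution.

{\it Step 2. Energy.} Taking $v=0$ in \eqref{rel} gives
\begin{equation}\label{en}
\frac12\frac d{dt}\|u\|^2+a(u,u)=0 .
\end{equation}
Since $a(u,u)=|u|_1^2-\gamma\|u\|^2$, this implies \eqref{E0}.

{\it Step 3. Uniqueness and the time derivative.} If $v$ is also a strong solution, the right side of \eqref{rel} equals
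\[
-(w\cdot\nabla v,w)\le\|\nabla v\|\,\|w\|_{L^4}^2\le\tfrac12|w|_1^2+C|v|_1^2\|w\|^2 .
\]
Thus $\frac12\frac d{dt}\|w\|^2\le(\gamma-\beta+C|v|_1^2)\|w\|^2$. Using \eqref{E0} for $v$, we obtain
\begin{equation}\label{lip}
\|w(t)\|\le\|w(0)\|\exp\big((\gamma-\beta)t+Ce^{2\gamma t}\|v(0)\|^2\big),
\end{equation}
which proves uniqueness. Next, \eqref{sob} and $|u|_1^2\le\|u\|\,|u|_2$ give
\begin{equation}\label{B}
\|B(u,u)\|\le C\|u\|^{1/2}|u|_1|u|_2^{1/2}\le C\|u\|\,|u|_2 .
\end{equation}
Hence $\|u_t(0)\|\le C(1+\|u_0\|)|u_0|_2$. Apply \eqref{lip} to the solutions $u(\cdot+h)$ and $v=u$, divide by $h$, and let $h\downarrow0$. This proves \eqref{E1}.

{\it Step 4. The $H^2$ bound.} Put $f=\gamma u-u_t$, so that $Lu=f-B(u,u)$. Then $|u|_1^2=(f,u)\le\|f\|\,\|u\|$, and the first inequality in \eqref{B} gives
\[
|u|_2\le\|f\|+C\|u\|\,\|f\|^{1/2}|u|_2^{1/2}.
\]
Young's inequality yields \eqref{E2}. By \eqref{E0}--\eqref{E2}, $|u|_2$ is bounded on bounded time intervals, so Step 1 extends the solution to all $t\ge0$.
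\end{proof}

\subsection{Proof of Theorem \ref{T2}(i)}

Let $\mu<\mu_c$. By \eqref{sob} and \eqref{bern}, there is a constant $M$, independent of $\lambda$, such that $\|\nabla v\|_{L^\infty}\le M\|v\|$ on $X_\lambda$.

\begin{prop}\label{P43}
Let $\frac34\Lambda\le\lambda<\Lambda$. Let $u$ and $v$ be the nonlinear and linear solutions with the same datum in $X_\lambda$. Then
\[
\|u(t)-v(t)\|\le\tfrac13\|v(t)\|\qquad\text{whenever}\quad\|v(t)\|\le\frac{\Lambda}{8M}.
\]
\end{prop}

\begin{proof}
Put $w=u-v$ and $m=\|v\|$. Since $v_t+Av=0$, identity \eqref{rel} and Proposition \ref{P22}(ii) give
\[
\frac12\frac d{ds}\|w\|^2\le\Lambda\|w\|^2+Mm\,(m+\|w\|)\,\|w\| .
\]
For $s\le t$, \eqref{grow} gives $m(s)\le e^{-3\Lambda(t-s)/4}m(t)$, and in particular $Mm(s)\le\Lambda/8$. Hence
\[
\frac12\frac d{ds}\|w\|^2\le\frac98\Lambda\|w\|^2+Mm^2\|w\|\quad\text{on }[0,t],\qquad w(0)=0 .
\]
Apply Gronwall's inequality to $(\|w\|^2+\eta)^{1/2}$ and let $\eta\downarrow0$. We get
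\[
\|w(t)\|\le Mm(t)^2\int_0^te^{(\frac98-\frac32)\Lambda(t-s)}ds\le\frac{8M}{3\Lambda}\,m(t)^2\le\frac{m(t)}3 .\qedhere
\]
\end{proof}

Set $\e_0=\Lambda/(10M)$ and $\e=2\e_0/(3C_2)$, with $C_2$ from \eqref{bern}. Let $u_0\in X_\lambda$ with $\lambda\ge\frac34\Lambda$ and $\|u_0\|_{H^2}=1$. Then $C_2^{-1}\le\|u_0\|\le1$. By Proposition \ref{P43}, $\|u^\delta(T)\|\ge\e$ at every time $T$ such that
\begin{equation}\label{window}
\e_0\le\delta\,\frac{\|e^{-TA}u_0\|}{\|u_0\|}\le\frac54\e_0 .
\end{equation}
It remains to choose $u_0$ and $T$.

{\it Case (a).} Take any normalized $u_0\in X_{3\Lambda/4}$, independent of $\delta$. By \eqref{grow}, there is a unique $T^\delta>0$ at which the left inequality in \eqref{window} is an equality. The number $\lambda_*=\ln(\e_0/\delta)/T^\delta$ lies in $[\frac34\Lambda,\Lambda]$, and \eqref{escape} holds.

To have also $\lambda_*\to\Lambda$, fix $\lambda_n\uparrow\Lambda$. By Baire's theorem we can choose $u_0\in X_{3\Lambda/4}$ orthogonal to none of the spaces $X_{\lambda_n}$. Then $\|e^{-tA}u_0\|\ge c_ne^{\lambda_nt}\|u_0\|$ with $c_n>0$, so $\lambda_*\ge\lambda_n+(\ln c_n)/T^\delta$. Since $T^\delta\to\infty$ as $\delta\to0$, the claim follows.

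{\it Case (b).} Put $r=\e_0/\delta>1$. The prescribed $\lambda_*$ lies in $(\frac34\Lambda,\Lambda)$, because $(2r)^4>(5r/2)^3$. Take any normalized $u_0\in X_{\lambda_*}$ and $T^\delta=\lambda_*^{-1}\ln r$. Then $\delta e^{\lambda_*T^\delta}=\e_0$ and
\[
(\Lambda-\lambda_*)T^\delta=\frac{\ln r}{\ln (2r)}\,\ln\frac54\le\ln\frac54 .
\]
So \eqref{grow} gives \eqref{window} at $T=T^\delta$. \qed

\begin{rem}\label{both}
The datum in (b) must depend on $\delta$. Suppose that $u_0\in\D$ is fixed, that $T^\delta\to\infty$, and that $\delta e^{\Lambda T^\delta}\le R$ for a constant $R$, as happens in (b). Fix $\tau>0$. For small $\delta$, \eqref{en} and Proposition \ref{P22}(ii) give
\[
\|u^\delta(T^\delta)\|\le e^{\Lambda(T^\delta-\tau)}\|u^\delta(\tau)\|\le Re^{-\Lambda\tau}\|u^\delta(\tau)\|/\delta .
\]
Proposition \ref{P42} gives $|u^\delta|_2=O(\delta)$ on $[0,\tau]$, so $u^\delta(\tau)/\delta\to e^{-\tau A}u_0$ by \eqref{duh}. Hence
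\[
\limsup_{\delta\to0}\|u^\delta(T^\delta)\|\le R\,\|e^{-\tau(A+\Lambda)}u_0\| .
\]
By Proposition \ref{P22}(ii), an element of $\ker(A+\Lambda)$ is independent of $x$ and therefore zero. So the right side tends to $0$ as $\tau\to\infty$, and $\|u^\delta(T^\delta)\|\to0$.
\end{rem}

\section{The linear and nonlinear stability}

\subsection{Proof of Theorem \ref{T3}}

If $\mu>\mu_c$, then $\gamma=0$, and \eqref{E0}--\eqref{E2} give
\[
|u(t)|_2\le C(1+\|u_0\|^2)(1+\|u_0\|)\,e^{C\|u_0\|^2-\beta t}\,|u_0|_2 .
\]
Absorb the polynomial factor into the exponential and use \eqref{stokes}. \qed

\subsection{Proof of Theorem \ref{T1}(ii) and Theorem \ref{T2}(ii)}

If $\mu\ge\mu_c$, then $A\ge\pi^2(\mu-\mu_c)\ge0$ by Proposition \ref{P22}(i). Theorem \ref{T2}(ii) follows from \eqref{en}. The spectral theorem gives
\begin{align*}
|e^{-tA}v_0|_k&\le\sup_{s\ge0}\big[(s+\gamma)^{k/2}e^{-s}\big]\,\|v_0\|&&(t\ge1),\\
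|e^{-tA}v_0|_2&\le e^{-\pi^2(\mu-\mu_c)t}|v_0|_2&&(t\ge0).
\end{align*}
Together with \eqref{stokes}, these prove Theorem \ref{T1}(ii). \qed

\appendix
\section{The Stokes estimates}

We use the classical regularity of the Dirichlet Laplacian in the slab. For $m\ge0$ and $g\in H^{m-1}(\Omega)$, the equation $\Delta\phi=g$ has a unique solution $\phi\in H_0^1(\Omega)$, and
\begin{equation}\label{dir}
\|\phi\|_{H^{m+1}}\le C_m\|g\|_{H^{m-1}} .
\end{equation}
This follows from the Lax--Milgram lemma, difference quotients in $x$, and $\p_y^2\phi=g-\p_x^2\phi$; see \cite[\S6.3]{Ev}. We write $\curl f=\p_yf^1-\p_xf^2$, so that $\curl\nabla^\perp=\Delta$.

\begin{thm}\label{TA}
(i) The kernel of $P$ consists of the gradients in $L^2$, and $P$ maps $H^1$ boundedly into $V$.

(ii) $D(A)=\D$ and $A=-\mu P\Delta$.

(iii) For $k\in\mathbb N$, we have $D(L^{k/2})\subset H^k$ and $\|u\|_{H^k}\le C_k|u|_k$.
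\end{thm}

\begin{proof}
(i) By \eqref{stream}, $Pf=\nabla^\perp\phi$, where $\phi\in H^1_0$ solves $\Delta\phi=\curl f$. Thus $Pf=0$ exactly when $f$ is curl free, that is, a gradient. The $H^1$ bound follows from \eqref{dir}.

(ii) Let $u=\nabla^\perp\Psi$ and $v=\nabla^\perp\phi$ belong to $V$. Since $\Psi$ and $\phi$ vanish on the walls, mollification in $x$ and two integrations by parts give
\[
(\Psi_{xx},\phi_{yy})=(\Psi_{xy},\phi_{xy})=(\Psi_{yy},\phi_{xx}).
\]
Hence $(\nabla u,\nabla v)=(\Delta\Psi,\Delta\phi)$.

Let $b\in H^1$ be the harmonic function with the same trace as $\kappa u^1$. Applying \eqref{dir} to $\kappa u^1-b$ gives $\|b\|_{H^j}\le C_j\|u\|_{H^j}$ whenever $j\ge1$ and $u\in H^j$. Recall that $\kappa(0)=-k_0$ and $\kappa(1)=k_1$. Since $(\nabla b,\nabla\phi)=0$, Green's formula gives
\[
\sum_{i=0}^1k_i\int_\R u^1(x,i)v^1(x,i)\,dx=\int_{\p\Omega}b\,\p_n\phi=(b,\Delta\phi).
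\]
Therefore $a(u,v)=(\mu\Delta\Psi-b,\Delta\phi)$. On the other hand, $(\nabla^\perp g,v)=-(g,\Delta\phi)$ for $g\in H_0^1$. By \eqref{dir}, $\Delta\phi$ ranges over all of $L^2$. Thus, for $g\in H^1_0$,
\begin{equation}\label{red}
u\in D(A)\ \text{and}\ Au=\nabla^\perp g\quad\Longleftrightarrow\quad\mu\Delta\Psi=b-g .
\end{equation}
So $u\in D(A)$ exactly when $\mu\Delta\Psi-b\in H_0^1$. By \eqref{dir}, this means that $u\in H^2$ and $\mu\curl u=\kappa u^1$ on the walls. As $\p_xu^2=0$ there, it is equivalent to $u\in\D$. Finally, \eqref{red} gives $Au=-\mu\Delta u+\nabla^\perp b$. The field $\nabla^\perp b$ is curl free, so $Au=-\mu P\Delta u$.

(iii) The cases $k=0,1$ hold by the choice of $\gamma$. Suppose that the assertion holds up to some $k\ge1$, and let $u\in D(L^{(k+1)/2})$. Then $u\in H^k$ and $Au\in D(L^{(k-1)/2})\subset H^{k-1}$. By \eqref{red}, \eqref{dir} and Poincar\'e's inequality for $g$,
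\[
\|u\|_{H^{k+1}}\le C_k\|b-g\|_{H^k}\le C_k\big(\|u\|_{H^k}+\|Au\|_{H^{k-1}}\big)\le C_k|u|_{k+1}.\qedhere
\]
\end{proof}

\end{document}
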